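\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Two-valued potentials in two dimensions]{Plaid potentials and applications to spectral theory of two-dimensional two-valued models of quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger operators on $\Z^2$ whose potential takes only the values $0$ and $\lambda$, and we exhibit a class of such potentials for which the variables separate. This yields a strictly ergodic aperiodic subshift whose spectrum is, for every $\lambda\neq0$, a Cantor set of Hausdorff dimension zero and almost surely purely singular continuous. It follows that a topologically generic two-valued potential has purely singular continuous spectrum at all energies and all nonzero couplings. We also obtain an ergodic two-valued potential with Anderson localization at arbitrarily weak coupling, and a continuum model with zero-dimensional spectrum.
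\end{abstract}
\maketitle

\section*{Introduction}
The simplest model of a solid without periodicity is a lattice whose sites are occupied by two kinds of atoms. In one dimension its spectral theory is remarkably indifferent to the contrast $\lambda\ne0$ between them. However small $\lambda$ is, aperiodicity excludes absolutely continuous spectrum \cite{Kotani,Remling}, the Fibonacci arrangement gives singular continuous spectrum on a Cantor set of measure zero \cite{BIST,Suto}, and a random arrangement gives Anderson localization \cite{CKM}. Klassert, Lenz and Stollmann \cite{KLS} proved the first of these statements for measure potentials of finite local complexity on the line and derived singular continuous spectrum for continuum quasicrystals. They also pointed out how little is known in several dimensions.

There, a wave can travel around a weak scatterer, and a small potential of fixed period on $\Z^2$ opens at most one gap \cite{EF}. The known results on singular spectrum are mainly of three kinds. First, one can add one-dimensional potentials, $V(x)=V_1(x_1)+V_2(x_2)$, as in \cite{DFG1,DFG2}. Such a sum takes at least three values unless a summand is constant, and in the latter case the spectrum is absolutely continuous. Second, singular continuous spectrum is generic for potentials with values in an interval \cite{Simon}, and generic in certain energy ranges for Delone and Bernoulli potentials \cite{LS,MR}. Third, independent two-valued potentials are localized near the spectral edges \cite{DS,LLZ} and, apart from small energy intervals, at large coupling \cite{Li}. The recent preprint \cite{OpenAI} on localization in $\Z^2$ at every disorder concerns the uniform distribution. We are not aware of any two-valued potential on $\Z^2$ that was known to have purely singular spectrum at weak coupling.

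Here we show that both one-dimensional scenarios occur for two-valued potentials in the plane, at every coupling and throughout the spectrum. There is an aperiodic strictly ergodic subshift with singular continuous Cantor spectrum of dimension zero for all $\lambda\neq0$ at once (Theorems \ref{main} and \ref{sc}). A generic element of $\{0,1\}^{\Z^2}$ has purely singular continuous spectrum for all $\lambda\ne0$ (Corollary \ref{generic}). And there is a simple ergodic random potential with pure point spectrum (Theorem \ref{loc}).

The starting point is an algebraic observation. A diagonal of even sites and an antidiagonal of odd sites cross without having a site in common. So two families of such stripes can be superposed without creating a third value, and it turns out that the variables still separate. The separation constant is not an energy but a hopping amplitude, equal to $c$ in one direction and $1/c$ in the other. Behind this is the factorization of the lattice Laplacian in diagonal coordinates, which is familiar from the labyrinth model with its modulated hopping \cite{Sire,Takahashi} and from the checkerboard example in \cite{FK}. To make the spectrum thin we adapt Avila's construction \cite{Avila}, in the form based on non-commuting transfer matrices \cite{EFGL,FGH}. The proof of localization uses large deviations and the elimination of double resonances, as in \cite{BS,JZ}.

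Our examples are special, and the method stops short of the general problem. It does not cover two-valued potentials in dimension three, independent Bernoulli potentials, the Penrose tiling, or Delone potentials on $\RR^2$ with an arbitrary single site potential.

Section \ref{S1} introduces the potentials and separates the variables. In Section \ref{S2} we construct the subshift, and the main result is proved in Section \ref{S3}. Section \ref{S4} excludes eigenvalues and treats generic potentials. Section \ref{S5} is devoted to random stripes. In the final Section \ref{S6} we apply the main result to a continuum model with a measure potential.

\section{Plaid potentials and separation of variables}\label{S1}
For $\omega\in\{0,1\}^{\Z^2}$ and $\lambda\ne0$ let
$$H_{\lambda,\omega}=\Delta+\lambda\omega\quad\text{on }\ell^2(\Z^2),\qquad (\Delta\psi)(x)=\sum_{|y-x|=1}\psi(y).$$
We label the even and the odd sites by
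$$e(m,n)=(m+n,\,m-n),\qquad o(m,n)=e(m,n)+(1,0),\qquad m,n\in\Z.$$

\begin{definition}
The \emph{plaid} of $a,b\in\{0,1\}^\Z$ is the configuration $\omega_{a,b}$ with
$$\omega_{a,b}(e(m,n))=a(m),\qquad \omega_{a,b}(o(m,n))=b(n).$$
\end{definition}

Thus $\omega_{a,b}$ equals $a(m)$ on the line $x_1+x_2=2m$ and $b(n)$ on the line $x_1-x_2=2n+1$. In this section we fix $\lambda,a,b$ and write $H=H_{\lambda,\omega_{a,b}}$. On sequences define
$$(Sf)(m)=f(m)+f(m-1),\qquad (S^*f)(m)=f(m)+f(m+1),\qquad L=SS^*=S^*S.$$
On $\ell^2(\Z)$ these operators are injective, and $0\le L\le4$. For $E\in\RR$ we put
$$\alpha=\lambda a-E,\qquad\beta=\lambda b-E,\qquad \delta(E)=\min\{|E|,|E-\lambda|\}.$$
The neighbors of $e(m,n)$ are the four sites $o(m-i,n-j)$ with $i,j\in\{0,1\}$. Hence, splitting $\psi=(\psi_e,\psi_o)$ into its even and odd part, we have
\begin{equation}\label{block}
H-E=\begin{pmatrix}\alpha\otimes1&S\otimes S\\ S^*\otimes S^*&1\otimes\beta\end{pmatrix}.
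\end{equation}
For sequences $f,g$ and $c\in\RR\setminus\{0\}$ let
$$\Psi_c(f,g)=(f\otimes Sg,\;c\,S^*f\otimes g).$$
From \eqref{block} we read off the identity on which everything rests:
\begin{equation}\label{key}
(H-E)\Psi_c(f,g)=\big((cL+\alpha)f\otimes Sg,\;\;c\,S^*f\otimes(c^{-1}L+\beta)g\big).
\end{equation}
So $\Psi_c(f,g)$ solves the eigenvalue equation whenever
\begin{equation}\label{sep}
(cL+\alpha)f=0\qquad\text{and}\qquad(c^{-1}L+\beta)g=0 .
\end{equation}

For intervals $I=[i_1,i_2]$ and $J=[j_1,j_2]$ in $\Z$, the \emph{box} $\Lambda(I,J)$ consists of the sites $e(m,n)$ with $m\in I$, $j_1\le n\le j_2+1$, and the sites $o(m,n)$ with $i_1-1\le m\le i_2$, $n\in J$. It has at most $4|I||J|$ points, and it supports $\Psi_c(f,g)$ if $I$ supports $f$ and $J$ supports $g$. The restriction $H_\Lambda$ of $H$ to $\Lambda=\Lambda(I,J)$ depends only on $a|_I$ and $b|_J$. It again has the form \eqref{block}, with rectangular matrices $S$. Now $SS^*=L_I$ in the first factor and $S^*S=L_J$ in the second, where $L_I,L_J$ are the restrictions of $L$.

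\begin{lemma}\label{quasi}
Let $f,g\ne0$ be supported in finite intervals $I,J$. If $\|(cL+\alpha)f\|\le\varepsilon\|f\|$ and $\|(c^{-1}L+\beta)g\|\le\varepsilon\|g\|$, then $\dist(E,\sigma(H_{\Lambda(I,J)}))\le\varepsilon$.
\end{lemma}
\begin{proof}
By \eqref{key}, $\|(H-E)\Psi_c(f,g)\|\le\varepsilon\|\Psi_c(f,g)\|$, and $\Psi_c(f,g)\neq0$.
\end{proof}

Away from the two energies $0$ and $\lambda$ there are no other eigenfunctions than the separated ones.

\begin{lemma}\label{eig}
Let $I,J$ be finite intervals or $I=J=\Z$, let $\Lambda=\Lambda(I,J)$, and let $E\notin\{0,\lambda\}$. Then $\ker(H_\Lambda-E)$ has an orthogonal basis of vectors $\Psi_c(f,g)$, where $f\in\ell^2(I)$ and $g\in\ell^2(J)$ are real and solve \eqref{sep} with $L_I$ and $L_J$ in place of $L$. Moreover,
\begin{equation}\label{cbound}
\delta(E)/4\le|c|\le4/\delta(E).
\end{equation}
\end{lemma}
\begin{proof}
Let $Q=S\beta^{-1}S^*$, a bounded selfadjoint operator in the second factor. By \eqref{block}, $\psi$ lies in the kernel if and only if
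$$\psi_o=-(S^*\otimes\beta^{-1}S^*)\psi_e\qquad\text{and}\qquad(\alpha\otimes1-L_I\otimes Q)\psi_e=0 .$$
Represent $Q$ as multiplication by a function $-c(\xi)$. Then $f=\psi_e(\cdot,\xi)\in\ell^2(I)$ solves $(c(\xi)L_I+\alpha)f=0$ for almost every $\xi$. For $c=0$ this forces $f=0$. Solutions $f,f'$ belonging to $c\neq c'$ satisfy $\langle f,L_If'\rangle=0$, so only countably many $c$ admit a nonzero solution. Hence $\psi_e$ is a sum of terms $f\otimes h$ with $Qh=-ch$ and $c\ne0$.

For such a term put $g=-c^{-1}\beta^{-1}S^*h$. Then $Sg=h$ and $(c^{-1}L_J+\beta)g=0$, and the corresponding element of the kernel is $\Psi_c(f,g)$. For given $c$, both $f$ and $g$ are unique up to scalars and can be taken real. For $c\ne c'$ we also have $\langle g,L_Jg'\rangle=0$, and so
$$\langle\Psi_c(f,g),\Psi_{c'}(f',g')\rangle=\langle f,f'\rangle\langle g,L_Jg'\rangle+cc'\langle f,L_If'\rangle\langle g,g'\rangle=0.$$
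Finally, $\delta(E)\|f\|\le\|\alpha f\|\le4|c|\,\|f\|$, and likewise $\delta(E)\le4/|c|$.
\end{proof}

\begin{definition}
An energy $E\in\sigma(H)\setminus\{0,\lambda\}$ is a \emph{separated generalized eigenvalue} if, for some $c$ satisfying \eqref{cbound}, the equations \eqref{sep} have nonzero, real, polynomially bounded solutions $f,g$ on $\Z$. We write $G$ for the set of these energies.
\end{definition}

The following version of Shnol's theorem reduces spectral questions to \eqref{sep}.

\begin{prop}\label{shnol}
The spectral measures of $H$ are carried by $G\cup\{0,\lambda\}$. In particular, $G$ is dense in $\sigma(H)\setminus\{0,\lambda\}$.
\end{prop}
\begin{proof}
Let $\Lambda_R=\Lambda([-R,R],[-R,R])$ and choose an orthonormal eigenbasis $(\psi_j)$ of $H_{\Lambda_R}$ according to Lemma \ref{eig}. Put $\|\psi\|_*^2=\sum_y(1+|y|)^{-3}|\psi(y)|^2$. Then $\sum_j\|\psi_j\|_*^2\le C_0$, independently of $R$.

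Fix a site $x$ and $M>0$. Call $\psi_j$ tame if $\|\psi_j\|_*^2\le M|\psi_j(x)|^2$. The other $\psi_j$ contribute at most $C_0/M$ to the spectral measure $\mu_x^R$ of $H_{\Lambda_R}$ at $x$. Let $F_M$ be the closed set of all limit points, as $R\to\infty$, of eigenvalues of tame eigenfunctions. A compact set disjoint from $F_M$ has an open neighborhood $O$ with $\mu_x^R(O)\le C_0/M$ for large $R$. Since $\mu_x^R$ converges weakly to the spectral measure $\mu_x$ of $H$, we get $\mu_x(\RR\setminus F_M)\le C_0/M$. As $M$ is arbitrary, it remains to show that every $E\in F_M\cap\sigma(H)$ other than $0,\lambda$ lies in $G$.

Take tame eigenfunctions, proportional to $\Psi_{c_k}(f_k,g_k)$, with eigenvalues $E_k\to E$ and $R_k\to\infty$. Normalize $f_k(0)^2+f_k(1)^2=g_k(0)^2+g_k(1)^2=1$. Along a subsequence, $c_k$ tends to some $c$ satisfying \eqref{cbound}, and $f_k,g_k$ tend pointwise to nonzero solutions $f,g$ of \eqref{sep}. By Fatou's lemma, $\Psi=\Psi_c(f,g)$ satisfies $\|\Psi\|_*^2\le M|\Psi(x)|^2<\infty$. Now $Sg\ne0$, as otherwise $Lg=0$ and hence $\beta g=0$. Similarly $S^*f\neq0$. So the polynomial bound on $\Psi$ gives polynomial bounds on $f$ and $g$.
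\end{proof}

We conclude this section with some one-dimensional notation. With $\Phi(m)=(f(m+1),f(m))^{\top}$, the first equation in \eqref{sep} reads
\begin{equation}\label{tm}
\Phi(m)=T_{a(m)}\Phi(m-1),\qquad T_j=\begin{pmatrix}t_j&-1\\1&0\end{pmatrix},\qquad t_j=\frac{E-\lambda j}{c}-2 .
\end{equation}
The parameter $t=(t_0,t_1)=t(E,\lambda,c)$ lies in $\mathcal T=\{t\in\RR^2: t_0\ne t_1\}$. The second equation has the same form, with $b$ and $t(E,\lambda,1/c)$. For a word $w=w(1)\ldots w(k)$ we write $|w|=k$ and $T_w=T_{w(k)}\cdots T_{w(1)}$. Cutting off a solution $f$ between two sites $k_-<k_+$ produces an error
\begin{equation}\label{cut}
\|(cL+\alpha)(1_{(k_-,k_+]}f)\|\le|c|\,\big(\|\Phi(k_-)\|+\|\Phi(k_+)\|\big).
\end{equation}

\section{Hyperbolic words and a strictly ergodic subshift}\label{S2}
Since $c$ is not known in advance, we need words that reflect waves for all parameters $t$. A matrix $A\in SL(2,\RR)$ is called hyperbolic if $|\tr A|>2$. The next fact is known, see \cite{EFGL,FGH}, and we include the short proof.

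\begin{lemma}\label{semi}
If $A,B\in SL(2,\RR)$ do not commute, then the semigroup they generate contains a hyperbolic matrix.
\end{lemma}
\begin{proof}
We may assume that neither $A$ nor $B$ is hyperbolic. Suppose that one of them has trace $\pm2$, say $A=\pm(1+N)$ with $N\ne0$ nilpotent. Then $\tr(A^nB)=\pm(\tr B+n\tr(NB))$ is unbounded unless $B$ preserves $\ker N$. In that case $B$ would have real eigenvalues, so $B=\pm(1+sN)$ would commute with $A$.

Otherwise both matrices are conjugate to rotations, and we may take $A$ to be the rotation by an angle $\vartheta\notin\pi\Z$. Then $B$ is not a rotation, and
$$\tr(ABA^{-1}B^{-1})=2+\sin^2\vartheta\,(\|B\|_{HS}^2-2)>2.$$
As $A^{-1}$ and $B^{-1}$ are limits of positive powers of $A$ and $B$, some element of the semigroup is hyperbolic.
\end{proof}

\begin{lemma}\label{words}
Let $x$ be a word over $\{0,1\}$ and let $K\subset\mathcal T$ be compact. There are $\kappa>1$ and finitely many concatenations $w_1,\ldots,w_r$ of the words $x00$, $x01$, $x10$ such that for every $t\in K$ some $w_i$ satisfies $|\tr T_{w_i}|\ge\kappa+\kappa^{-1}$.
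\end{lemma}
\begin{proof}
Fix $t\in\mathcal T$. We have
$$T_{x01}T_{x00}^{-1}=T_1T_0^{-1}=\begin{pmatrix}1&t_1-t_0\\0&1\end{pmatrix}=:U,\qquad T_{x10}T_{x00}^{-1}=T_0UT_0^{-1}.$$
These are nontrivial unipotent matrices whose fixed lines are spanned by $(1,0)$ and $(t_0,1)$, so they do not commute. Hence two of the matrices $T_{x00},T_{x01},T_{x10}$ do not commute, and Lemma \ref{semi} gives a concatenation $w$ with $T_w$ hyperbolic. This persists near $t$, and compactness finishes the proof.
\end{proof}

We now define words $x_n$ of length $p_n-2$. The words $x_n00$, $x_n01$, $x_n10$ are called the \emph{$n$-blocks}. Choose any $p_1\ge3$ and let $x_1$ consist of zeros. Given $x_n$, apply Lemma \ref{words} to $x_n$ and
$$K_n=\{t: |t_0|,|t_1|\le n,\ |t_0-t_1|\ge1/n\},$$
and set
$$x_{n+1}=w_1^{2N}\cdots w_r^{2N}\,(x_n00)^{N^2}\,(x_n01)\,(x_n10)\,x_n .$$
Then each $(n+1)$-block is a concatenation of $n$-blocks, and $p_{n+1}=N^2p_n+O(N)$ as $N\to\infty$. We fix $N=N_n$ so large that
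\begin{equation}\label{choice}
\kappa^{-N}\le p_{n+1}^{-n}\qquad\text{and}\qquad(N^2-3)\,p_n\ge(1-2^{-n})\,p_{n+1}.
\end{equation}
Let $Y\subset\{0,1\}^\Z$ be the set of sequences which are concatenations of $n$-blocks for every $n$. It is a nonempty subshift. Let $X_0=\{\omega_{a,b}:a,b\in Y\}$, and let $X$ be the union of $X_0$ and its translate by $(1,0)$. None of this depends on $\lambda$.

\begin{prop}\label{dyn}
The subshift $X\subset\{0,1\}^{\Z^2}$ is minimal and uniquely ergodic, and none of its elements has a nonzero period. For $\omega\in X$, the set $\{x:\omega(x)=1\}$ is a Delone set of finite local complexity and of density at most $1/p_1$.
\end{prop}
\begin{proof}
A subword of length at most $p_n-2$ of an element of $Y$ is a subword of $x_n00x_n$, $x_n01x_n$ or $x_n10x_n$, and hence of $x_{n+1}$. So it occurs with bounded gaps in all elements, and $Y$ is minimal. Every element of $Y$ differs from a shift of the periodic repetition of $x_n00$ in at most one letter per $n$-block. So word frequencies exist uniformly, and $Y$ has a unique invariant probability measure $\nu$. If one element of $Y$ had period $q$, all would, which is impossible because $x_n00$ and $x_n01$ both occur and $p_n>q$ for large $n$.

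Translation by $e(j,k)$ shifts $a$ by $j$ and $b$ by $k$. Thus $X_0$ is minimal under the even translations, with $\nu\otimes\nu$ as its only invariant probability measure. The two halves of $X$ are disjoint, since a common element would be constant on the even sites, and odd translations interchange them. This gives minimality and unique ergodicity of $X$. If $x\neq0$ were a period, the even period $2x$ would make $a$ or $b$ periodic. The last assertion follows from minimality and the form of the $1$-blocks.
\end{proof}

\section{The main result}\label{S3}
We first compare the spectrum with that of a bounded number of finite matrices. For words $u,v$ let $H_\lambda^{u,v}$ denote the matrix $H_{\Lambda(I,J)}$ with $a|_I=u$ and $b|_J=v$. Let $\mathcal W_n$ be the set of the $27$ concatenations of three $(n+1)$-blocks.

\begin{prop}\label{cover}
Let $\mathcal K$ be a compact subset of $\{(E,\lambda):\lambda\ne0,\ E\ne0,\ E\ne\lambda\}$. There are $C$ and $n_0$ such that the following holds for $n\ge n_0$. If $(E,\lambda)\in\mathcal K$, $\omega\in X$ and $E\in\sigma(H_{\lambda,\omega})$, then
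$$\min_{u,v\in\mathcal W_n}\dist\big(E,\sigma(H_\lambda^{u,v})\big)\le C\,p_{n+1}^{-n}.$$
\end{prop}
\begin{proof}
The idea is that each block contains a barrier for the parameter at hand, so that both factors of a separated solution can be cut off at a tiny cost.

After a translation, $\omega=\omega_{a,b}$ with $a,b\in Y$. Enlarging $\mathcal K$ slightly, we may assume by Proposition \ref{shnol} that $E\in G$. Let $c,f,g$ be as in the definition of $G$. By \eqref{cbound}, $|c|$ and $1/|c|$ are bounded in terms of $\mathcal K$, and there is $n_0=n_0(\mathcal K)$ such that $t(E,\lambda,c)$ and $t(E,\lambda,1/c)$ lie in $K_n$ for $n\ge n_0$. Fix such an $n$ and write $p=p_{n+1}$.

As $f$ is polynomially bounded, $|f(m)|2^{-|m|/(3p)}$ attains its maximum at some $m_0$. Then $f(m_0)\neq0$ and
$$|f(m)|\le2|f(m_0)|\qquad\text{for }|m-m_0|\le3p .$$
Decompose $a$ into $(n+1)$-blocks, and let $I$ be the interval covered by the block containing $m_0$ and its two neighbors. Each neighbor contains a word $w^{2N}$ with $|\tr T_w|\ge\kappa+\kappa^{-1}$, say at the sites $k+1,\ldots,k+2N|w|$. By the Cayley--Hamilton theorem,
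$$\Phi(k)+\Phi(k+2N|w|)=\tr(T_w^N)\,\Phi(k+N|w|),$$
and $|\tr(T_w^N)|\ge\kappa^N$. Therefore $\|\Phi(k+N|w|)\|\le6\kappa^{-N}|f(m_0)|$. Cut $f$ off at the two midpoints found in this way. By \eqref{cut} we obtain $\tilde f\ne0$, supported in $I$, with
$$\|(cL+\alpha)\tilde f\|\le12|c|\,\kappa^{-N}\|\tilde f\|.$$
The same argument applies to $g$, with $1/c$ in place of $c$. Lemma \ref{quasi} and \eqref{choice} give the claim.
\end{proof}

\begin{theorem}\label{main}
For every $\lambda\ne0$, the spectrum $\Sigma_\lambda$ of $H_{\lambda,\omega}$ is the same for all $\omega\in X$ and has Hausdorff dimension zero. In particular, none of these operators has absolutely continuous spectrum.
\end{theorem}
\begin{proof}
Independence of $\omega$ follows from minimality and strong convergence. Fix $\delta>0$ and write $p=p_{n+1}$. The matrices in Proposition \ref{cover} have at most $27^2\cdot36p^2$ eigenvalues altogether. So, for large $n$, the set $\{E\in\Sigma_\lambda:\delta(E)\ge\delta\}$ is covered by that many intervals of length $2Cp^{-n}$. For each $s>0$, the sum of the $s$-th powers of their lengths is $O(p^{2-ns})$, which tends to zero. Hence this set has dimension zero, and $\Sigma_\lambda$ is contained in a countable union of such sets together with $\{0,\lambda\}$.
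\end{proof}

\section{Absence of point spectrum and purely singular continuous spectrum}\label{S4}
Absence of eigenvalues in one of the two directions is enough. Only the energies $0$ and $\lambda$ need an additional argument.

\begin{prop}\label{noeig}
Assume that \eqref{tm} has no nonzero square summable solution for any $t\in\mathcal T$, and that both letters occur in $b$ with bounded gaps. Then $H_{\lambda,\omega_{a,b}}$ has no eigenvalues for any $\lambda\neq0$.
\end{prop}
\begin{proof}
For $E\notin\{0,\lambda\}$ this follows from Lemma \ref{eig}. So let $E\in\{0,\lambda\}$ and $(H-E)\psi=0$ with $\psi\in\ell^2(\Z^2)$. By \eqref{block}, the vectors $\phi=(1\otimes S^*)\psi_e$ and $\chi=(S\otimes1)\psi_o$ satisfy
$$(\alpha\otimes1)\phi+(1\otimes L)\chi=0,\qquad(L\otimes1)\phi+(1\otimes\beta)\chi=0 .$$
Now $\beta=\epsilon|\beta|$ with a fixed sign $\epsilon$, and $|\beta|=|\lambda|$ on a set with bounded gaps. For each $n$ we can bound $|g(n)|$ by $|g(n')|$, with $n'$ the nearest point of this set, plus the values of $|Sg|$ in between. Summing the squares gives $\|g\|^2\le C(\|Sg\|^2+\langle g,|\beta|g\rangle)$. Thus $D=L+|\beta|$ is positive and invertible.

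The operator $B=D^{-1/2}LD^{-1/2}$ is injective, $0\le B\le1$, and $D^{-1/2}\beta D^{-1/2}=\epsilon(1-B)$. For $\phi'=(1\otimes D^{-1/2})\phi$ and $\chi'=(1\otimes D^{1/2})\chi$ we get
$$(\alpha\otimes1)\phi'+(1\otimes B)\chi'=0,\qquad(L\otimes1)\phi'+\epsilon\,(1\otimes(1-B))\chi'=0 .$$
Represent $B$ as multiplication by a function $r(\xi)\in(0,1]$. For almost every $\xi$, the sequence $f=\phi'(\cdot,\xi)\in\ell^2(\Z)$ then solves $rLf=\epsilon(1-r)\alpha f$. If $r=1$, then $Lf=0$. If $r<1$, then $(cL+\alpha)f=0$ for some $c\ne0$. In both cases $f=0$. Hence $\phi=0$, then $\chi=0$, and finally $\psi=0$, because $L$, $S$ and $S^*$ are injective.
\end{proof}

We combine this with Gordon's lemma \cite{Gordon}, in the three-block form found in \cite{Damanik}: if, for arbitrarily large $p$,
\begin{equation}\label{gordon}
a(m-p)=a(m)=a(m+p)\qquad\text{for }1\le m\le p,
\end{equation}
then \eqref{tm} has no nonzero square summable solution for any $t$.

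\begin{theorem}\label{sc}
There is a dense $G_\delta$ set $X'\subset X$ of full measure such that $H_{\lambda,\omega}$ has purely singular continuous spectrum for all $\omega\in X'$ and all $\lambda\ne0$. Each $\Sigma_\lambda$ is a Cantor set.
\end{theorem}
\begin{proof}
Every $(n+1)$-block contains $(x_n00)^{N^2}$. By \eqref{choice} and unique ergodicity, the open set of $a\in Y$ satisfying \eqref{gordon} with $p=p_n$ has $\nu$-measure at least $1-2^{-n}$. Hence the set $Y'$ of those $a$ for which this holds for infinitely many $n$ is a $G_\delta$ of full measure. It is dense since $Y$ is minimal.

Let $X'$ consist of the $\omega_{a,b}$ with $a\in Y'$, $b\in Y$ and their translates by $(1,0)$. For $\omega\in X'$, Proposition \ref{noeig} excludes eigenvalues and Theorem \ref{main} excludes absolutely continuous spectrum. An isolated point of $\Sigma_\lambda$ would be an eigenvalue. So $\Sigma_\lambda$ is compact, perfect and nowhere dense.
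\end{proof}

The next statement concerns all two-valued potentials, with no reference to plaids.

\begin{coro}\label{generic}
For $\omega$ in a dense $G_\delta$ subset of $\{0,1\}^{\Z^2}$ and all $\lambda\ne0$, the operator $H_{\lambda,\omega}$ has spectrum $[-4,4]\cup[\lambda-4,\lambda+4]$, and this spectrum is purely singular continuous.
\end{coro}
\begin{proof}
By Simon's Wonderland theorem \cite[Theorems 1.1 and 1.2]{Simon}, in a norm-bounded set of selfadjoint operators with the strong topology, those without eigenvalues form a $G_\delta$, and so do those without absolutely continuous spectrum. Hence each of these two properties defines a $G_\delta$ set of pairs $(\omega,\lambda)$. If $O$ is an open set of pairs and $C\subset\RR$ is compact, then $\{\omega:\{\omega\}\times C\subset O\}$ is open. So the $\omega$ which have one of the properties for all $\lambda\neq0$ also form a $G_\delta$.

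Both sets are dense. Changing an element of $X$ at finitely many sites does not create absolutely continuous spectrum, by the Kato--Rosenblum theorem. And a $q\Z^2$-periodic potential has no eigenvalues: as a Laurent polynomial in the Floquet multipliers $z_1,z_2$, the Floquet determinant contains $z_1^q$ with coefficient $\pm1$ at every energy.

Finally, a generic $\omega$ contains arbitrarily large squares of zeros and of ones, so the spectrum contains both intervals. It cannot be larger because $\|\Delta\|=4$.
\end{proof}

\section{Application to Bernoulli shifts}\label{S5}
In this section all letters $a(m),b(n)$ are independent and equal to $1$ with probability $\rho\in(0,1)$. Translating $\omega_{a,b}$ by $(1,0)$ with probability $1/2$ gives an ergodic $\Z^2$-invariant random configuration, and this translation does not affect the spectral type.

We need a one-dimensional estimate which is uniform in $t$. Given $\gamma>0$, call a site $m$ \emph{$(t,\ell)$-regular} if every real solution of \eqref{tm} with parameter $t$ satisfies
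$$\|\Phi(m)\|\le e^{-\gamma\ell}\max_{|k-m|\le\ell}\|\Phi(k)\| .$$
This depends only on the letters within distance $\ell$ of $m$.

\begin{lemma}\label{ldt}
For compact $K\subset\mathcal T$ there are $\gamma,\eta,\Gamma>0$ such that the following holds for all large $\ell$, all $t\in K$ and all $m$. With probability at least $1-e^{-\eta\ell}$, the site $m$ is $(t',\ell)$-regular for every $t'$ with $|t'-t|\le e^{-\Gamma\ell}$.
\end{lemma}
\begin{proof}
Let $M_n=T_{a(n)}\cdots T_{a(1)}$. The group generated by $T_0,T_1$ contains two nontrivial unipotent matrices with different fixed lines, by the proof of Lemma \ref{words}. So it is noncompact and leaves no finite set of lines invariant. By Furstenberg's theorem, $n^{-1}\mathbb E\log\|M_nv\|$ then tends to a positive limit, uniformly in unit vectors $v$; see \cite[Part A, Chapters II and III]{BL}.

Thus each $t\in K$ has a neighborhood on which $\inf_v\mathbb E\log\|M_qv\|>1$ for some fixed $q$. There, $j\mapsto\log\|M_{jq}v\|$ has bounded increments with conditional means at least $1$. Azuma's inequality and compactness give $\gamma_0,\eta_0>0$ with
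\begin{equation}\label{ld}
\PP\big(\|M_nv\|\le e^{\gamma_0n}\big)\le e^{-\eta_0n}
\end{equation}
for all large $n$, all $t\in K$ and all unit vectors $v$. The same holds for backward products, since interchanging the two coordinates conjugates $T_j^{-1}$ to $T_j$.

Choose $C_1\ge\gamma_0$ with $\|T_j\|\le e^{C_1}$ for $t$ within distance $1$ of $K$, and let $\ell'=\lfloor\gamma_0\ell/(2C_1)\rfloor$. Let $M_+$ and $M_-$ be the matrices taking $\Phi(m)$ to $\Phi(m+\ell)$ and to $\Phi(m-\ell')$. They are independent. Let $v_+$ be a unit vector minimizing $\|M_+v\|$. By \eqref{ld}, outside an event of probability at most $e^{-\eta_0\ell}+e^{-\eta_0\ell'}$,
$$\|M_+\|\ge e^{\gamma_0\ell}\qquad\text{and}\qquad\|M_-v_+\|\ge e^{\gamma_0\ell'}.$$
Let the unit vector $v$ make the angle $\varphi$ with $v_+$. If $|\sin\varphi|\ge e^{-\gamma_0\ell/2}$, then $\|M_+v\|\ge e^{\gamma_0\ell/2}$. Otherwise, as $\|M_-\|\le e^{\gamma_0\ell/2}$, we have $\|M_-v\|\ge\frac12e^{\gamma_0\ell'}-1$. So $\max_\pm\|M_\pm v\|\ge2e^{\gamma\ell}$ for a suitable $\gamma>0$. With $\Gamma=C_1+1$, changing $t$ by at most $e^{-\Gamma\ell}$ changes $M_\pm$ by at most $1$ in norm.
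\end{proof}

\begin{theorem}\label{loc}
Let $\lambda\ne0$ and $\rho\in(0,1)$. Almost surely, $H_{\lambda,\omega_{a,b}}$ has pure point spectrum, equal to $[-4,4]\cup[\lambda-4,\lambda+4]$. For each eigenvalue other than $0$ and $\lambda$, the eigenspace has a basis of exponentially decaying functions.
\end{theorem}
\begin{proof}
The spectrum is identified as in Corollary \ref{generic}. We show that, almost surely, for every $E\in G$ all solutions $f,g$ as in the definition of $G$ decay exponentially. Then $G$ consists of eigenvalues and is countable, and the theorem follows from Proposition \ref{shnol} and Lemma \ref{eig}.

It suffices to treat the energies with $\delta(E)\ge\delta$ for a fixed $\delta>0$. The corresponding parameters $t(E,\lambda,c^{\pm1})$ lie in the interior of a deterministic compact set $K\subset\mathcal T$, to which we apply Lemma \ref{ldt}. The plan is to locate $(E,c)$ by means of the letters in $[-R,R]$, and then to use the independence of the letters outside.

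\smallskip
\emph{Step 1: Two almost sure events.} Let $\ell=\lfloor R^{1/2}\rfloor$. For large $R$, each of the intervals $\pm[R/2,R-\ell]$ contains at least $\ell/10$ sites at mutual distances larger than $2\ell$. Take an $e^{-\Gamma\ell}$-net in $K$ with $O(e^{2\Gamma\ell})$ points. Since $\sum_Re^{2\Gamma\ell}e^{-\eta\ell^2/10}<\infty$, the following holds almost surely for all large $R$.
\begin{itemize}
\item[(A)] For every $t\in K$, each of the two intervals contains a $(t,\ell)$-regular site for $a$ and one for $b$.
\end{itemize}

Next let $J=[-R,R]$, and let $Z_R$ be the set of pairs $(E',s)$ such that $E'\in\sigma(H_{\Lambda(J,J)})$, $s\neq0$ is an eigenvalue of $L_J^{-1/2}(E'-\lambda b)L_J^{-1/2}$, and $t(E',\lambda,s^{\pm1})\in K$. This set has $O(R^3)$ elements and depends only on the letters in $J$. Let $\ell_1=\lfloor R^{1/4}\rfloor$. We condition on the letters in $J$ and apply Lemma \ref{ldt}. Since $\sum_RR^4e^{-\eta\ell_1}<\infty$, the following holds almost surely for all large $R$.
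\begin{itemize}
\item[(B)] For all $(E',s)\in Z_R$, every site $m$ with $2R\le|m|\le8R$ is $(t',\ell_1)$-regular for $a$ whenever $|t'-t(E',\lambda,1/s)|\le e^{-\Gamma\ell_1}$, and for $b$ whenever $|t'-t(E',\lambda,s)|\le e^{-\Gamma\ell_1}$.
\end{itemize}

\smallskip
\emph{Step 2: Locating $(E,c)$.} Fix $a,b$ for which (A) and (B) hold for large $R$, and take $E,c,f,g$ as above. From now on $R$ is large, depending on these data. Cut $f$ and $g$ off at the regular sites given by (A). By \eqref{cut} and the polynomial bounds, the resulting $\tilde f,\tilde g$ are supported in $J$ and satisfy the hypothesis of Lemma \ref{quasi} with $\varepsilon=e^{-\gamma\sqrt R/2}$. So there is $E'\in\sigma(H_{\Lambda(J,J)})$ with $|E-E'|\le\varepsilon$, and then
$$\|(c^{-1}L_J+\lambda b-E')\tilde g\|\le2\varepsilon\|\tilde g\| .$$
Since $L_J\ge(R+1)^{-2}$, the test vector $L_J^{1/2}\tilde g$ shows that $L_J^{-1/2}(E'-\lambda b)L_J^{-1/2}$ has an eigenvalue $s$ with $|s-1/c|\le2(R+1)^2\varepsilon$. Hence $(E',s)\in Z_R$, and the true parameters $t(E,\lambda,c)$ and $t(E,\lambda,1/c)$ are within $e^{-\Gamma\ell_1}$ of those in (B).

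\smallskip
\emph{Step 3: Decay.} For large $|m|$ let $R=\lfloor|m|/4\rfloor$. By Step 2 and (B), all sites within distance $R$ of $m$ are regular at scale $\ell_1$ for the true parameter. Iterating the defining inequality $\lfloor R/\ell_1\rfloor$ times gives
$$\|\Phi(m)\|\le e^{-\gamma(R-\ell_1)}\max_{|k-m|\le R}\|\Phi(k)\| .$$
As $f$ is polynomially bounded, it decays exponentially. The same applies to $g$.
\end{proof}

\section{A continuum model}\label{S6}
Because Proposition \ref{cover} is locally uniform in $\lambda$, it also applies when the coupling depends on the energy. We illustrate this with the planar analogue of the Kronig--Penney model. Join neighboring points of $\Z^2$ by segments of length one. For $\theta\in\RR\setminus\{0\}$, let $\mathcal H_{\theta,\omega}$ be the Laplacian on this network, perturbed by the measure $\theta\sum_x\omega(x)\delta_x$. It is defined by the form
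$$\int|u'|^2+\theta\sum_{x\in\Z^2}\omega(x)|u(x)|^2$$
on the continuous $W^{1,2}$-functions on the network.

We use the standard reduction to the vertices, see \cite{BGP,KP}. For real $z=k^2$ outside $\mathcal D=\{\pi^2j^2:j\ge1\}$ let
$$M(z)=\frac{k}{\sin k}\,(\Delta-4\cos k).$$
Then $z$ is in the spectrum of $\mathcal H_{\theta,\omega}$ if and only if $M(z)-\theta\omega$ is not invertible, and $z$ is an eigenvalue if and only if $M(z)-\theta\omega$ has a nontrivial kernel. Moreover, the Weyl function $M$ has a strictly positive derivative: on each compact interval disjoint from $\mathcal D$, we have $M'(z)\ge c_0$ for some $c_0>0$.

\begin{theorem}
For all $\theta\ne0$ and $\omega\in X$, the spectrum of $\mathcal H_{\theta,\omega}$ has Hausdorff dimension zero. For $\omega\in X'$ it is purely singular continuous on $\RR\setminus\mathcal D$.
\end{theorem}
\begin{proof}
With $E(z)=4\cos k$ and $\lambda(z)=-\theta k^{-1}\sin k$ we have
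$$M(z)-\theta\omega=\frac k{\sin k}\big(H_{\lambda(z),\omega}-E(z)\big).$$
Since $\lambda(z)\ne0$ for $z\notin\mathcal D$, Theorem \ref{sc} excludes eigenvalues there when $\omega\in X'$.

The zeros of $\lambda(z)E(z)(E(z)-\lambda(z))$ form a discrete set containing $\mathcal D$. Let $Z$ be a compact interval avoiding them, let $n$ be large and $p=p_{n+1}$. If $z\in Z$ is in the spectrum, then by Proposition \ref{cover} one of the matrices
$$\frac k{\sin k}\big(H^{u,v}_{\lambda(z)}-E(z)\big),\qquad u,v\in\mathcal W_n,$$
has an eigenvalue of modulus $O(p^{-n})$. Each of them is a restriction of $M(z)$ minus a constant matrix, so its ordered eigenvalues increase on $Z$ with slope at least $c_0$. Hence the spectrum in $Z$ is covered by $O(p^2)$ intervals of length $O(p^{-n})$. We conclude as in the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}
The points of $\mathcal D$ are eigenvalues for every $\omega$. They have eigenfunctions which are supported on the boundary of a unit square and vanish at its corners.
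\end{remark}

\end{document}
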